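# Stable vector dark domain wall solitons in a ring laser with arbitrarily strong anomalous dispersion

Claude

*Autonomous unpublished manuscript*

We prove that a vector Ginzburg–Landau model of a weakly birefringent laser supports stable dark domain walls between its two linear polarizations, however large the anomalous dispersion is relative to the gain filtering. The isolated wall is given in closed form to leading order and is spectrally stable in an explicit parameter range. On a ring the walls bound nonlinearly stable square pulses, whose duty cycle and velocity are also derived.

OCIS *codes*: 060.4370, 060.5530, 140.3510.

Solitons in fiber lasers are described by the nonlinear Schrödinger equation (NLSE) or, when gain saturation and filtering matter, by the complex Ginzburg–Landau equation (CGLE). A dark soliton needs a stable continuous wave (CW) as its background, and the NLSE provides none at anomalous dispersion. Zhang et al. nevertheless observed dark polarization domain walls (PDWs) between two linear polarizations in an anomalous dispersion ring laser [1]. They also saw moving walls, and square pulses whose width followed the cavity birefringence. Their theoretical support was a simulation.

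PDWs were predicted for coupled NLSEs by Haelterman and Sheppard [2] and by Malomed [3]. Proofs of existence and stability followed for the conservative, normal dispersion case [4]. In coupled CGLEs, walls have been studied by counting arguments and numerics [5]. Exact walls are known for real coefficients [6] and for constrained complex coefficients, with stability tested numerically [7]. Lecaplain et al. modeled laser polarization domains for both signs of dispersion, using nonlinear gain saturation in the anomalous case [8]. The nonlinear stability theorem for CGLE source defects takes spectral stability as a hypothesis [9]. To our knowledge, no published work proves that a PDW is stable at anomalous dispersion. In this letter we give such a proof without assuming that the dispersion is small. Phase equations for the laser vector CGLE go back to San Miguel [10], and exponential weights for sources are standard [11]. The new steps are an energy identity for the wall and an exact decoupling on the ring, both carried over to the full field equation.

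Let $E=(E_+,E_-)$ be the circular components of the field, $\sigma_j$ the Pauli matrices, $s_0=|E|^2$ and $s_j=E^\dagger\sigma_jE$. Then $s_1=|u|^2-|v|^2$, where $u,v$ are the linear principal components. Our model is

$$
\begin{aligned}
E_z={}&BE_{tt}+\varepsilon^{-2}\left[\Lambda_1(1-s_0)-\Lambda_2s_3\sigma_3\right]E+\left[-\Lambda_2s_2\sigma_2+H\sigma_1-\tfrac i2\Omega\sigma_3\right]E,\\
B={}&1+ib,\quad \Lambda_1=1-i\gamma,\quad \Lambda_2=\kappa(1+id),\quad H=h-\Gamma\langle s_1\rangle .
\end{aligned}\tag{1}
$$

Here $b>0$ is the ratio of anomalous dispersion to gain filtering, and $\gamma>0$ is the ratio of the Kerr coefficient to the fast gain saturation. The coefficient $\kappa>0$ says that this saturation favors linear over circular light. The product $\kappa d$ describes Kerr ellipse rotation and is close to $\gamma/3$ in silica. The real and imaginary parts of $h$ are the residual dichroism and birefringence, and $\Omega$ is the twist. The term with $\Gamma\ge0$ is slow polarization hole burning, with $\langle\cdot\rangle$ the roundtrip average.

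The parameter $\varepsilon$ measures the local birefringence, which turns the Stokes vector about the $s_1$ axis by a varying angle. Averaging $s_3\sigma_3$ over this angle gives a multiple of $s_3\sigma_3+\varepsilon^2s_2\sigma_2$, and $z$ and $t$ have been scaled by $\varepsilon^2$ and $\varepsilon$. We take Eq. (1) as the starting point and assume throughout that

$$b\gamma<1 .$$

This is the Benjamin–Feir–Newell condition. For $b\gamma>1$ the CW itself is modulationally unstable, as the determinant (7) below shows.

Write $E_\pm=2^{-1/2}e^{(P\mp W)/2}$ with $P=g_1+i\Phi$ and $W=g_2+i\psi$. Then $s_0=e^{g_1}\cosh g_2$, $s_3=-e^{g_1}\sinh g_2$ and $s_1+is_2=e^{g_1+i\psi}$. The polarizations $u$ and $v$ correspond to $W=0$ and $W=i\pi$. With primes denoting $\partial_t$, Eq. (1) becomes

$$
\begin{aligned}
P_z&=B\left[P''+\tfrac12(P'^2+W'^2)\right]+2\varepsilon^{-2}\Lambda_1(1-s_0)+2i\Lambda_2s_2\sinh W+2H\cosh W,\\
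W_z&=B\left[W''+P'W'\right]+2\varepsilon^{-2}\Lambda_2s_3-2i\Lambda_2s_2\cosh W-2H\sinh W+i\Omega .
\end{aligned}\tag{2}
$$

Put $g_j=\varepsilon^2r_j$ and set $\varepsilon=0$. Applying $\mathrm{Im}-\theta_j\mathrm{Re}$ to the $j$th equation, with $\theta_1=-\gamma$ and $\theta_2=d$, eliminates $r_j$ and gives

$$
\begin{aligned}
\Phi_z&=D_1\Phi''-\tfrac12c_1(\Phi'^2+\psi'^2)-2\kappa(d+\gamma)\sin^2\psi+2(\mathrm{Im}H+\gamma\,\mathrm{Re}H)\cos\psi,\\
\psi_z&=D_2\psi''-c_2\Phi'\psi'-2\kappa(1+d^2)\sin\psi\cos\psi-2(\mathrm{Re}H+d\,\mathrm{Im}H)\sin\psi+\Omega,
\end{aligned}\tag{3}
$$

where $D_1=1-b\gamma$, $c_1=b+\gamma$, $D_2=1+bd$ and $c_2=b-d$. The real part of the first equation gives

$$
r_1=-\tfrac12b\Phi''-\tfrac14(\Phi'^2+\psi'^2)-\kappa\sin^2\psi+\mathrm{Re}H\cos\psi .\tag{4}
$$

We seek solutions of the form $e^{i\omega z/2}E(t-Vz)$ and linearize in the frame that moves and rotates with them. We say that a solution has *property (S)* if zero is a semisimple eigenvalue of multiplicity two, due to phase shift and translation, and the rest of the spectrum lies in a half-plane $\mathrm{Re}\lambda\le-\zeta<0$.

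For the isolated wall, let $\nu=(d+\gamma)/(1+d^2)$. Define $n$ as the positive root of the first equation below, and then define $F$ and $a>0$:

$$
D_1n+\tfrac12c_1(n^2-1)=\nu(D_2+c_2n),\qquad F=D_2+c_2n,\qquad a^2=2\kappa(1+d^2)/F. \tag{5}
$$

**Theorem 1.** *Let $h=\Gamma=\Omega=0$, $d>0$ and $(b-\gamma)/2\le d\le b$. For all sufficiently small $\varepsilon$, Eq. (1) on the line has a PDW with $V=0$ that joins a CW polarized along $u$ to a CW polarized along $v$. Uniformly in $t$,*

$$
\begin{aligned}
\cos\psi&=-\tanh at+O(\varepsilon),\qquad \Phi'=an\tanh at+O(\varepsilon),\\
s_0&=1-\varepsilon^2\left[\tfrac14a^2n^2+\Delta\,\mathrm{sech}^2at\right]+O(\varepsilon^3),\qquad
\Delta=\frac{(1+b^2)a^2n+2\kappa(b-d)}{2(b+\gamma)}>0 .
\end{aligned}\tag{6}
$$

*The wall has property (S) in $L^2(\mathrm{sech}^\beta(at)\,dt)$ for some $\beta>0$. Both backgrounds are linearly stable without any weight. The wall persists, with these stability properties and a small velocity, under small changes of $b,\gamma,\kappa,d,h,\Omega$.*

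**Theorem 2.** *Fix $b,\gamma,\kappa,h,\Gamma$, a roundtrip time $\ell>0$, and integers $N\ge1$ and $M\equiv N \pmod 2$. There is $\delta>0$ such that, for $\varepsilon,|d-b|,|\Omega|<\delta$, Eq. (1) has an $\ell$-periodic solution $e^{i\omega z/2}E(t-Vz)$ with $2N$ walls. In one roundtrip $\psi$ increases strictly by $2\pi N$ and $\Phi$ changes by $2\pi M$. Every solution starting sufficiently close in $H^1$ stays close to its orbit and converges exponentially to a translate and phase shift of it. Moreover:*

*(a) As $\varepsilon,d-b,\Omega\to0$, the duty cycle $\langle|u|^2\rangle/\langle s_0\rangle$ tends to a function $\Theta$ of $\eta_0=\mathrm{Re}\,h+b\,\mathrm{Im}\,h$ that increases strictly from 0 to 1. If $\Gamma>0$ and $\ell\to\infty$, the pulses become square, and $\Theta\to\frac12(1+\eta_0/\Gamma)$ for $|\eta_0|\le\Gamma$. Beyond this interval $\Theta$ tends to 0 or 1.*

*(b) The velocity obeys $V\int_0^\ell\psi'^2dt=(b-d)\int_0^\ell\Phi'\psi'^2dt-2\pi N\Omega+O(\varepsilon)$.*

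*(c) For $h=0$, the intensity at every wall center ($\cos\psi=0$) is lower than at every domain center ($\sin\psi=0$).*

We first show that it is enough to establish (S) for the phase equations.

**Lemma.** *Let $(\Phi_0(t)+\omega_0z,\psi_0(t))$ solve Eq. (3) and have property (S). Suppose that it is either a ring solution with $\psi_0'>0$ or the wall given by the leading terms of (6). Then for small $\varepsilon$ and nearby parameters, Eq. (1) has a solution $e^{i\omega z/2}E(t-Vz)$ with property (S). The quantities $V,\omega,\psi,\psi',\Phi',r_j$ are $C^1$ in $\varepsilon$ and the parameters down to $\varepsilon=0$, uniformly in $t$.*

*Proof.* Insert the traveling form into Eq. (2), divide by $B$, and treat $\langle s_1\rangle$ as a parameter. With $w_j=\varepsilon r_j'$, the real parts read

$$\varepsilon r_j'=w_j,\qquad \varepsilon w_j'=2\,\mathrm{Re}(\Lambda_j/B)\,r_j-Y_j(\psi,\psi',\Phi')+O(\varepsilon),$$

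with smooth $Y_j$. The imaginary parts are regular equations for $\Phi''$ and $\psi''$. Since $\mathrm{Re}(\Lambda_1\bar B)=D_1>0$ and $\mathrm{Re}(\Lambda_2\bar B)=\kappa D_2>0$, the critical manifold is normally hyperbolic. By Fenichel's theorem [12], any compact part of it persists as a locally invariant manifold. This manifold has any prescribed finite smoothness in $\varepsilon$ and the parameters, and it contains all orbits that stay near it. The flow of $(\psi,\psi',\Phi')$ on it is a regular perturbation of the traveling wave equations of (3).

On the ring, fix $\psi(0)$. The five unknowns are $\psi'(0),\Phi'(0),V,\omega,\langle s_1\rangle$. The five conditions are the periodicity of $\psi'$ and $\Phi'$, the two winding numbers, and the consistency of $\langle s_1\rangle$.

On the line, the equilibria $(0,0,-an)$ and $(\pi,0,an)$ are hyperbolic. The first has a one-dimensional unstable manifold and the second a one-dimensional stable manifold. Matching them at $\psi(0)=\pi/2$ gives two conditions on $V,\omega$.

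In either case a null vector of the Jacobian yields a pair $(q,p)$ with $p(0)=0$ and

$$L_0(q,p)=\omega_1(1,0)-V_1(\Phi_0',\psi_0'),$$

where $L_0$ is the linearization of (3) and $\omega_1,V_1$ are the variations of $\omega,V$. On the line $p$ and $q'$ are bounded, so the pair belongs to the weighted space. Semisimplicity forces $\omega_1=V_1=0$. Then $p(0)=0$ forces $p=0$ and $q'=0$. The Jacobian is therefore invertible, and the implicit function theorem gives the solution.

The linearization of (2) about this solution is $L_\varepsilon=A_\varepsilon+Z_\varepsilon$. Here $A_\varepsilon$ consists of $B\partial_t^2$ and the terms $-2\varepsilon^{-2}\Lambda_jg_j$. The remainder $Z_\varepsilon$ is a first-order operator, plus a rank-one term on the ring, and its coefficients converge uniformly as $\varepsilon\to0$. On the line we conjugate by the weight, which adds only bounded first-order terms to $Z_\varepsilon$.

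Let $\mu=2\,\mathrm{Re}\Lambda_j/\varepsilon^2$. On the $j$th pair (log-amplitude, phase), the Fourier symbol of $\lambda-A_\varepsilon$ and its determinant are

$$
\begin{pmatrix}\lambda+k^2+\mu&-bk^2\\ bk^2+\theta_j\mu&\lambda+k^2\end{pmatrix},\qquad
\lambda^2+(2k^2+\mu)\lambda+k^2\left[(1+b^2)k^2+D_j\mu\right].\tag{7}
$$

If the roots in $\lambda$ are real, they are nonpositive, with moduli comparable to $k^2+\mu$ and $k^2$. Otherwise $\mu\le Ck^2$, and both their moduli and their negative real parts are comparable to $k^2$. For $\mathrm{Re}\lambda\ge0$ the determinant is thus at least $C^{-1}(|\lambda|+k^2)(|\lambda|+k^2+\mu)$ in modulus, and the inverse matrix is bounded by $C/(|\lambda|+k^2)$. Hence

$$\|(\lambda-A_\varepsilon)^{-1}\|_{L^2\to H^1}\le C|\lambda|^{-1/2}\qquad(|\lambda|\ge1),$$

uniformly in $\varepsilon$. A Neumann series, applied with $\lambda+1$ and $Z_\varepsilon+1$, excludes spectrum of $L_\varepsilon$ from the set $\mathrm{Re}\lambda\ge-1$, $|\lambda|\ge\lambda_*$. The radius $\lambda_*$ does not depend on $\varepsilon$.

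Define $\Pi(g_j,f_j)=f_j-\theta_jg_j$ and $\iota f_j=(0,f_j)$, where $f_j$ is the phase. As $\mu\to\infty$, the inverse matrix tends to $\iota(\lambda+D_jk^2)^{-1}\Pi$, locally uniformly in $k$. The bound above controls large $k$, so the convergence holds in the norm $L^2\to H^1$. Since $L_0=\mathrm{diag}(D_j)\partial_t^2+\Pi Z_0\iota$, the Neumann series gives, for a large real $\lambda_0$,

$$(\lambda_0-L_\varepsilon)^{-1}\to\iota(\lambda_0-L_0)^{-1}\Pi\quad\text{in operator norm}.$$

This convergence is joint with that of the parameters. Because $\Pi\iota=1$, the limit has the same nonzero spectrum and multiplicities as $(\lambda_0-L_0)^{-1}$.

Under norm convergence the spectrum is upper semicontinuous, and isolated eigenvalues keep their total multiplicity [13]. Taking $\zeta\le1$, the spectrum of $L_\varepsilon$ in $\mathrm{Re}\lambda\ge-\zeta/2$ therefore has total multiplicity two. The two symmetries supply two independent null vectors, which proves (S). ∎

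*Proof of Theorem 1.* Write $S=\mathrm{sech}\,at$ and $T=\tanh at$. Substitute $\cos\psi=-T$, $\psi'=aS$ and $\Phi'=anT$ into Eq. (3). The equations hold when (5) holds and $\omega=-c_1a^2n^2/2$. Equation (4) gives $\Delta=a^2[bn/2+(1-n^2)/4]+\kappa$, and eliminating $1-n^2$ by (5) gives the form in (6).

Now rescale $t$ and $z$ so that $a=1$. Perturbations $q$ of $\Phi$ and $p$ of $\psi$ obey

$$
\begin{aligned}
q_z&=D_1q''-c_1(nTq'+Sp')+2\nu FSTp,\\
p_z&=D_2p''-c_2(nTp'+Sq')-F(T^2-S^2)p .
\end{aligned}
$$

Set $p=S\xi$, $X=\xi'$ and $R=q'-nS^2\xi$. By (5), all terms in undifferentiated $\xi$ cancel, leaving

$$\xi_z=D_2X'-(D_2+F)TX-c_2R,\qquad q_z=D_1R'-c_1nTR+(nD_1-c_1)S^2X .$$

With $K=c_1+n(D_2-D_1)>0$ we obtain the closed system

$$
\begin{aligned}
X_z&=D_2X''-(D_2+F)(TX)'-c_2R',\\
R_z&=D_1R''-c_1n(TR)'+c_2nS^2R-K(S^2X)'+c_2n^2S^2TX .
\end{aligned}\tag{8}
$$

The kernel of the map $(q,p)\mapsto(R,X)$ is spanned by the two symmetry modes $(1,0)$ and $(nT,S)$.

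For constants $D,c,\rho$ and $\hat f=S^{\rho/2}f\in H^2$, integration by parts gives

$$
-\mathrm{Re}\!\int S^\rho\bar f\left[Df''-c(Tf)'\right]=D\!\int|\hat f'|^2+\!\int\left[\tfrac14\rho(2c-D\rho)T^2+\tfrac12cS^2\right]|\hat f|^2 .\tag{9}
$$

Suppose first that $c_2>0$, and consider the energy $\frac12\int S^\beta(|R|^2+\alpha S^2|X|^2)$. The cross terms in its $z$ derivative are

$$(K-\alpha c_2)\,\mathrm{Re}\!\int S^{\beta+2}\bar XR'+(c_2n^2-K\beta)\,\mathrm{Re}\!\int S^{\beta+2}T\bar XR .$$

Both vanish for $\alpha=K/c_2$ and $\beta=c_2n^2/K$. Put $\hat R=S^{\beta/2}R$ and $\hat X=S^{\beta/2+1}X$. By (9), an eigenfunction of (8) with eigenvalue $\lambda$ satisfies

$$
\begin{aligned}
-\mathrm{Re}\lambda\!\int(|\hat R|^2+\alpha|\hat X|^2)={}&\int D_1|\hat R'|^2+\left[\tfrac14\beta(2c_1n-D_1\beta)T^2+\tfrac12n(c_1-2c_2)S^2\right]|\hat R|^2\\
&+\alpha\!\int D_2|\hat X'|^2+\left[\tfrac14(\beta+2)(2F-D_2\beta)T^2+\tfrac12(D_2+F)S^2\right]|\hat X|^2 .
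\end{aligned}
$$

The hypothesis $d\ge(b-\gamma)/2$ says exactly that $c_1\ge2c_2$. The right side is therefore positive provided that

$$0<\beta<\min(2c_1n/D_1,\;2F/D_2).\tag{10}$$

To check (10), note the identity $c_1=\nu D_2+c_2(1-d\gamma)/(1+d^2)$. Since $d\gamma\le b\gamma<1$, it gives $\nu D_2\le c_1$. Also $c_2\le D_2$. This is clear for $b\le1$, and for $b>1$ we have $2d>b-1/b$, so that $D_2>(1+b^2)/2\ge b$. Thus $\nu c_2\le c_1$, and (5) yields

$$nD_1=\nu D_2+\tfrac12c_1+\nu c_2n-\tfrac12c_1n^2\le\tfrac32c_1+\frac{(\nu c_2)^2}{2c_1}\le2c_1 .$$

As $D_2>D_1$, it follows that $nD_2<2K$. Hence $\beta<2c_2n/D_2$, which implies (10). So (8) has no eigenvalue with $\mathrm{Re}\lambda\ge0$.

If $c_2=0$, take any $\beta$ satisfying (10). The equation for $X$ then decouples, and for $\mathrm{Re}\lambda\ge0$ Eq. (9) gives first $X=0$ and then $R=0$.

The operator $L_0$ is sectorial in the weighted space, and its limits at $t=\pm\infty$ are diagonal. Their spectra have largest real parts $-\beta(2c_1n-D_1\beta)/4$ and $-(\beta+2)(2F-D_2\beta)/4$, both negative by (10). To the right of these values the spectrum is discrete. Generalized eigenfunctions lie in all weighted Sobolev spaces, so the identities above apply to their images $(R,X)$. For $\mathrm{Re}\lambda\ge0$ these images must vanish, and only the two symmetry modes remain. This proves (S), and the Lemma gives the wall of Eq. (1).

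For $h=\Omega=0$ the reflection $(t,W)\mapsto(-t,i\pi-W)$ reverses $V$, so local uniqueness gives $V=0$. Equation (2) has exact plane waves with $W=0$ and $W=i\pi$, and by local uniqueness these are the two limits of the wall.

It remains to treat these backgrounds without a weight. For Eq. (3) their eigenvalues at wavenumber $k$ have real parts $-D_1k^2$ and $-D_2k^2-F$. The resolvent convergence in the Lemma gives stability for $|k|\ge k_0$, for any fixed $k_0>0$. For small $k_0$ and $|k|\le k_0$, only one simple eigenvalue $\lambda(k)$ is near zero. It is analytic in $k$ and converges uniformly on a complex disc as $\varepsilon\to0$. Phase symmetry gives $\lambda(0)=0$, and $\lambda(-k)=\overline{\lambda(k)}$ for real $k$. Therefore $\mathrm{Re}\lambda=-(D_1+o(1))k^2$. ∎

*Proof of Theorem 2.* Take $d=b$ and $\Omega=0$. Then $c_2=0$, and the equation for $\psi$ in (3) no longer involves $\Phi$. Its steady states obey

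$$\psi'^2=I+2\kappa\sin^2\psi-(4\eta/D_2)\cos\psi,\qquad \eta=\eta_0-\Gamma\langle\cos\psi\rangle,\tag{11}$$

with a constant $I$. First regard $\eta$ as given. As $I$ increases from $4|\eta|/D_2$ to infinity, the time in which $\psi$ advances by $2\pi$ falls strictly from infinity to zero. Exactly one $I$ makes it equal to $\ell/N$.

The operator $\mathcal L=-D_2\partial_t^2+2\kappa D_2\cos2\psi+2\eta\cos\psi$ annihilates the positive periodic function $\psi'$. Hence $\mathcal L\ge0$, with kernel spanned by $\psi'$. Let $m(\eta)=\langle\cos\psi\rangle$, an odd function. Differentiating the steady equation gives $\mathcal L\,\partial_\eta\psi=-2\sin\psi$, so

$$dm/d\eta=\tfrac12\langle\partial_\eta\psi\,\mathcal L\,\partial_\eta\psi\rangle>0 .$$

Thus $\eta+\Gamma m(\eta)=\eta_0$ has a unique solution, which increases with $\eta_0$.

The equation for $\Phi$ is now $\omega=D_1\Phi''-\frac12c_1\Phi'^2+U(t)$, with $U$ known and periodic. We use the Cole–Hopf substitution familiar from pacemaker theory [14], $\Phi=kt-(2D_1/c_1)\log\chi$ with $k=2\pi M/\ell$. It gives

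$$(2D_1^2/c_1)\chi''-2D_1k\chi'+(\tfrac12c_1k^2-U)\chi=-\omega\chi .$$

The principal periodic eigenfunction of this scalar elliptic operator is positive, and it supplies $\Phi$ and $\omega$.

The linearization $L_0$ is triangular. Its $\psi$ block is

$$p\mapsto-\mathcal Lp-2\Gamma\sin\psi\,\langle p\sin\psi\rangle .$$

This block is self-adjoint and nonpositive, and its kernel is spanned by $\psi'$ because $\langle\psi'\sin\psi\rangle=0$. The $\Phi$ block, $D_1\partial_t^2-c_1\Phi'\partial_t$, has the positive null vector 1. By the Krein–Rutman theorem, zero is a simple eigenvalue of it and all the others have negative real part. Zero thus has total multiplicity two, and the symmetries provide two null vectors. This is (S), and the Lemma transfers it to Eq. (1).

For nonlinear stability we use the generalized principle of linearized stability [15]. It applies to a $C^1$ manifold of equilibria of a parabolic equation whose tangent space is the kernel of the linearization. If zero is semisimple and the remaining spectrum has negative real part, then nearby solutions stay near the manifold and converge exponentially to one of its points. By (S) these hypotheses hold for the symmetry orbit of our solution, since Eq. (2) is semilinear parabolic in $H^1$.

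For (a), note that $\Theta=(1+m)/2$. If $\eta>0$, Eq. (11) gives $\psi'^2\ge(4\eta/D_2)(1-\cos\psi)$. Integrating in the variable $\psi$,

$$0<1-m\le(2N/\ell)\sqrt{2D_2/\eta}.$$

So $m\to\mathrm{sign}\,\eta$ as $|\eta|\to\infty$, and also as $\ell\to\infty$ with $\eta$ bounded away from zero. If $|\eta_0|\le\Gamma$, the relation $\eta+\Gamma m=\eta_0$ then forces $\eta\to0$ and $m\to\eta_0/\Gamma$ as $\ell\to\infty$. If $|\eta_0|>\Gamma$, it forces $m\to\mathrm{sign}\,\eta_0$. Equation (11) also gives $\psi'^2\ge2\kappa\sin^2\psi$, whence $\int_0^\ell\sin^2\psi\,dt\le4N/\sqrt{2\kappa}$. The walls therefore occupy a bounded time, and the pulses become square.

For (b), put $\psi_z=-V\psi'$ in Eq. (3), multiply by $\psi'$ and integrate over a roundtrip. The Lemma gives the $O(\varepsilon)$ error.

For (c), $h=0$ gives $\eta=H=0$. Set $Q=\Phi'$ and $G=Q^2+6\kappa\sin^2\psi$. Equations (3), (4) and (11) give

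$$D_1Q'=\tfrac12c_1(G-G_*),\qquad r_1=\text{const}-\frac{1+b^2}{4D_1}\,G,$$

with a constant $G_*$. At a minimum of $Q^2$, either $Q'=0$ or $Q=0$. In the second case, periodicity lets us choose a zero of $Q$ with $Q'\ge0$. In both cases $G\ge G_*$ there, so $G_*\le\min Q^2+6\kappa$. Thus $G\ge G_*$ at every wall center.

At a maximum of $Q^2$ we have $Q'=0$ and $G=G_*$. If $\sin\psi$ vanished there, differentiation would give $Q''=0$ and $Q'''>0$, which is impossible at an extremum of $Q$. Hence $\max Q^2<G_*$, and $G<G_*$ at every domain center. So $r_1$ is strictly lower at the walls. The inequality persists for small $\delta$, because $s_0=1+\varepsilon^2r_1+O(\varepsilon^4)$. ∎

These results show how anomalous dispersion can be compatible with walls between linear polarizations. A gradient of the common phase drags the polarization angle through the coefficient $c_2=b-d$, in which dispersion and Kerr ellipse rotation oppose each other. In silica $d>0$, so the two can cancel only when the dispersion is anomalous. The cancellation need not be exact: the range in Theorem 1 spans more than a factor of two in $d$, for every $b$. On the ring, the winding of $\psi$ prevents the walls from annihilating, as for phase solitons in superconducting rings [16].

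Several features reported in [1] have counterparts here. The two polarizations compensate each other up to a dip of order $\varepsilon^2$ in the total intensity. The two sides of an isolated wall have different optical frequencies, since $\Phi'$ tends to $\mp an$. The pulse width is tuned by the birefringence between two single-polarization limits. A twist moves the walls, as Malomed found for passive fibers [3].

The theorems concern Eq. (1) and do not identify the mechanism in the erbium laser of [1]. They require fast gain saturation with $b\gamma<1$ and $\kappa>0$, which has not been established for that cavity. Our walls are also phase locked, whereas the spectra in [1] indicated incoherent coupling. The thresholds on $\varepsilon$ and $\delta$ depend on the other parameters and have not been estimated. For the isolated wall, only spectral stability is proved.

In conclusion, we have proved the existence and stability of vector dark PDW solitons between two linear polarizations in a laser model with anomalous dispersion of any strength, below the Benjamin–Feir–Newell limit. We have also derived the width and depth of the isolated dip, and the duty cycle and velocity of the nonlinearly stable square pulses on a ring.
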